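\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{{\bf Extreme quantum correlations for many parties and for many settings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states and observables reach the bounds of quantum
correlations in two infinite families of Bell experiments. For the full
correlators of any number of parties with two dichotomic observables each,
the extreme points are those GHZ correlations whose angles close a spherical
polygon, apart from one degenerate case. For two parties with two and $m$
dichotomic observables, marginals included, the nonlocal extreme points are the
two-qubit correlations that are already extreme on two of the $m$ settings.
In both families we also find all the exposed points.
\end{abstract}

\maketitle

The question raised by Einstein, Podolsky and Rosen \cite{epr} became a
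quantitative one with Bell's theorem \cite{bell}. For two particles and two
dichotomic observables per particle, local models restrict the
Clauser-Horne-Shimony-Holt (CHSH) parameter to $|S|\le2$ \cite{chsh}, whereas
quantum mechanics restricts it to $|S|\le2\sqrt2$ \cite{cirel}.

This last bound is only one of the hyperplanes that support the convex set of
quantum correlations. Filipp and Svozil \cite{filipp} and Cabello
\cite{cabello} studied the range of $S$ for qubit observables with Bloch angles
$0,2\theta$ on one side and $\theta,3\theta$ on the other. Bovino, Castagnoli,
Degiovanni and Castelletto \cite{bovino} traced this range experimentally with
the states
\begin{equation}
\cos\xi\,|\phi^+\rangle+\sin\xi\,|\psi^-\rangle ,\label{family}
\end{equation}
and pointed to the need for a wider class of states. The general problem is to
find all the states and observables that produce \emph{extreme} points of the
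quantum set, since every quantum correlation is a mixture of these. One would
also like to know which points are \emph{exposed}, that is, are the only
maximizer of some Bell expression.

For two parties with two settings each this problem is solved. The correlators
were characterized by Tsirelson, Landau and Masanes \cite{tlm}, and their
geometry is described in Refs.~\cite{wang,goh,le}. Barizien and Bancal
\cite{bb} found all the extreme points with marginals included. The Bell
expressions maximized at those points have recently been analysed
\cite{sun,liu,wu}. Less is known for larger experiments. Thinh, Varvitsiotis
and Cai \cite{thinh} treated two and $m$ settings without marginals. For $N$
parties, Werner and Wolf \cite{ww} showed that all extreme full correlators are
found among those of the Greenberger-Horne-Zeilinger (GHZ) state, a family that
also contains interior points. Miller and Shi \cite{ms} gave a self-testing
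criterion in terms of the maxima of a given Bell expression.

In this paper we classify the extreme and the exposed points for the full
correlators of any number of parties (Theorem 1), and for complete bipartite
behaviors with two and $m$ settings (Theorem 2). To our knowledge both
classifications are new for every $N\ge3$ and every $m\ge3$. The proofs are
analytic and do not rely on the two-setting results.

We begin with $N\ge2$ parties. Party $k$ chooses between two observables
$O_k^{(s_k)}$, $s_k=\pm1$, with spectrum in $[-1,1]$. Let $\mathcal C_N$ be the
set of all vectors $E(s)=\langle O_1^{(s_1)}\otimes\dots\otimes
O_N^{(s_N)}\rangle$, in any dimension. The theorem of Werner and Wolf
\cite{ww} states that $\mathcal C_N$ is the convex hull of the vectors
\begin{equation}
E_t(s)=\cos\Big(t_0+\sum_{k=1}^Ns_kt_k\Big),\qquad t\in\mathbb R^{N+1}.
\end{equation}
The vector $E_t$ is obtained by measuring $\cos t_k\,\sigma_x+s_k\sin
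t_k\,\sigma_y$ on the state $(|0\dots0\rangle+e^{-it_0}|1\dots1\rangle)/\sqrt2$.

Given $a\in\mathbb R^{N+1}$, define $\vartheta_k\in[0,\pi]$ by
$\cos\vartheta_k=\cos2a_k$. For $k\ge1$ this is the angle between the two Bloch
directions of party $k$, while $\vartheta_0$ records the phase of the state.
Let $\nu$ be the number of indices with $0<\vartheta_k<\pi$, and put
\begin{equation}
D=\min_{|T|\ {\rm odd}}\Big[\sum_{k\in T}(\pi-\vartheta_k)
+\sum_{k\notin T}\vartheta_k\Big],
\end{equation}
where $T\subseteq\{0,\dots,N\}$.

\medskip\noindent
{\bf Theorem 1.} {\it The point $E_a$ is extreme in $\mathcal C_N$ if and only
if $D\ge\pi$ and $\nu\ne2$. More precisely:

(i) If $D>\pi$, then $\nu\ge3$ and $E_a$ is exposed.

(ii) If $D=\pi$, then $\nu\neq1$. The point $E_a$ is deterministic and exposed
for $\nu=0$, not extreme for $\nu=2$, and extreme but not exposed for
$\nu\ge3$.

(iii) If $D<\pi$, then $E_a$ is an interior point, and $\lambda
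E_a\in\mathcal C_N$ exactly when $|\lambda|\sin(D/2)\le1$.}
\medskip

The inequalities $D\ge\pi$ are the classical conditions for a closed spherical
polygon with sides $\vartheta_0,\dots,\vartheta_N$. They also occur in the
angle criterion of Nance and Lawlor for area-minimizing pairs of planes
\cite{nance,lawlor}. The quaternionic products used below are Nance's
construction, which we turn into Bell expressions.

\emph{Proof.} A Bell expression $B$ defines a function
$f(t)=\sum_sB(s)E_t(s)$. The functions obtained in this way are exactly the
real functions that are linear in each pair $(\cos t_k,\sin t_k)$ and satisfy
$f(-t)=f(t)$. We call them Bell functions. The quantum bound of $B$ is
$\max|f|$. The $2^N$ functions $t\mapsto E_t(s)$ are linearly independent and
$\mathcal C_N=-\mathcal C_N$, so the origin is interior to $\mathcal C_N$.

The class of Bell functions is preserved by permuting $t_0,\dots,t_N$, by
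$t_k\to-t_k$, by $t_k\to t_k+\pi$, and by $t_k\to\pi/2-t_k$ applied to two
indices at once. These operations therefore induce linear symmetries of
$\mathcal C_N$. They also preserve $D$ and $\nu$. Give the label $0$ to an
angle closest to $\pi/2$, and apply the last operation to the pair $(0,k)$
whenever $k\ge1$ and $\vartheta_k>\pi/2$. We may then assume that
$a_k=\vartheta_k/2$ for all $k$, and that
\begin{equation}
\vartheta_k\le\min(\vartheta_0,\pi-\vartheta_0)\qquad(k\ge1).\label{normal}
\end{equation}
Since $\pi-2\vartheta_k\ge|\pi-2\vartheta_0|$, the set $T=\{0\}$ is optimal:
\begin{equation}
D=\pi-\vartheta_0+\sum_{k\ge1}\vartheta_k .
\end{equation}

\emph{Case $D<\pi$.} Let $f$ be a Bell function with $|f|\le1$. In each variable
it is a sinusoid of amplitude at most one, so $(\partial_kf)^2\le1-f^2$. Hence
$h=\arccos f$ obeys
\begin{equation}
|h(t)-h(t')|\le\|t-t'\|_1.\label{lip}
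\end{equation}
The point $\bar a=(\pi-a_0,-a_1,\dots,-a_N)$ has $f(\bar a)=-f(a)$ and
$\|a-\bar a\|_1=D$. Thus $\pi-2h(a)\le D$, which gives $f(a)\le\sin(D/2)$.
Equality holds for the single correlator with $s=s^*=(-1,\dots,-1)$. A closed
convex set is the intersection of its supporting half-spaces, so (iii) follows.

\emph{Case $D=\pi$.} Now $\vartheta_0=\sum_{k\ge1}\vartheta_k$, which excludes
$\nu=1$. By (\ref{normal}), $\vartheta_0<\pi$. If $\nu=0$, then $E_a(s)=1$ for
all $s$, and $\sum_sE(s)$ exposes this point. If $\nu=2$, we may take
$\vartheta_1=\vartheta_0$. Then $E_a$ is a proper mixture of the deterministic
points $E(s)=1$ and $E(s)=-s_1$.

Let $\nu\ge3$, and write $E_a$ as a mixture of points $E_t$. Since
$E_a(s^*)=1$, each of them has $E_t(s^*)=1$, and so
\[
E_t(s)=\cos\sum_{k:\,s_k=1}\tau_k,\qquad\tau_k=2t_k .
\]
If $\vartheta_k=0$, then $\cos\tau_k$ has mean one, so $\tau_k\equiv0$ modulo
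$2\pi$. If $\vartheta_k,\vartheta_l>0$ for distinct $k,l\ge1$, consider
\[
\big|\sin(\vartheta_k+\vartheta_l)-e^{i\tau_k}\sin\vartheta_l
-e^{-i\tau_l}\sin\vartheta_k\big|^2 .
\]
This is an affine function of $\cos\tau_k$, $\cos\tau_l$ and
$\cos(\tau_k+\tau_l)$, hence of $E_t$. It is nonnegative and vanishes at $E_a$,
so it vanishes for every member of the mixture. Because
$\vartheta_k+\vartheta_l<\pi$, the three terms then form a nondegenerate
triangle with a fixed base and fixed side lengths. This forces
$(\tau_k,\tau_l)\equiv\pm(\vartheta_k,\vartheta_l)$. The sign is the same for
all pairs, since $\vartheta_k\not\equiv-\vartheta_k$. Thus $E_t=E_a$, and $E_a$
is extreme.

To see that it is not exposed, let $|f|\le1$ and $f(a)=1$. Then $h(a)=0$ and
$h(\bar a)=\pi$. The point $t=(a_0,0,\dots,0)$ is at distance $a_0$ from $a$ and
$\pi-a_0$ from $\bar a$, so (\ref{lip}) gives $f(t)=\cos a_0$. On the other
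hand $f(t)=f(0)\cos a_0$, as $f$ is even. Since $\cos a_0>0$ we get $f(0)=1$,
and the deterministic point $E_0\ne E_a$ attains the bound as well.

\emph{Case $D>\pi$.} Now $\vartheta_0<\sum_{k\ge1}\vartheta_k$. By
(\ref{normal}), $0<\vartheta_0<\pi$, and the set
$I=\{k\ge1:\vartheta_k>0\}$ has at least two elements. For a unit imaginary
quaternion $q$ write $e^{qt}=\cos t+q\sin t$. By the angle of a unit quaternion
we mean the arccosine of its real part.

Fix $l\in I$. We claim that there are unit imaginary quaternions $q_k$, with
$q_0$ and $q_l$ linearly independent, such that
\begin{equation}
e^{q_0\vartheta_0}e^{q_l\vartheta_l}
\prod_{k\in I\setminus\{l\}}e^{q_k\vartheta_k}=1.\label{polygon}
\end{equation}
As the $q_k$ vary, the angle of the product over $I\setminus\{l\}$ fills an
interval $J$. Taking $q_k=\pm i$ shows that $J$ contains the distance to
$2\pi\mathbb Z$ of every signed sum $\sum_{I\setminus\{l\}}\pm\vartheta_k$.
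Choosing each sign opposite to that of the running sum gives a value at most
$\vartheta_0$.

The interval $J$ also contains a value larger than $\vartheta_0-\vartheta_l$. If
the sum with all signs positive is at most $\pi$, that sum is such a value.
Otherwise reverse the signs one at a time. The sum falls from above $\pi$ to
below $-\pi$ in steps of at most $2(\pi-\vartheta_0)$, so at some stage it lies
in $[\vartheta_0,2\pi-\vartheta_0]$. This gives a value at least $\vartheta_0$.

It follows that $J$ meets the open interval
$(\vartheta_0-\vartheta_l,\vartheta_0+\vartheta_l)\subset(0,\pi)$. The real part
of $G=e^{q_0\vartheta_0}e^{q_l\vartheta_l}$ is
$\cos\vartheta_0\cos\vartheta_l-(q_0\cdot q_l)\sin\vartheta_0\sin\vartheta_l$.
Every angle in the open interval is therefore the angle of some $G$ with
$|q_0\cdot q_l|<1$. Unit quaternions with equal angles are conjugate, so a
common rotation of the remaining $q_k$ turns their product into $G^{-1}$. This
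proves (\ref{polygon}).

Let $g$ be the unit quaternion along ${\rm Im}\,G\neq0$, and set
\begin{align*}
U(t)&=e^{q_0(t_0+a_0)}e^{q_l(t_l+a_l)},\\
V(t)&=\prod_{k\in I\setminus\{l\}}e^{q_k(t_k+a_k)},\\
f_l(t)&=\frac14\sum_{\pm}{\rm Re}
\big[\big(U(\pm t)+gU(\pm t)g^{-1}\big)V(\pm t)\big].
\end{align*}
Thus $f_l$ is the mean of the real parts of four unit quaternions. All four
equal $1$ at $t=a$, because $U(a)=G$, $V(a)=G^{-1}$ and $U(-a)=V(-a)=1$. Making
this construction for every $l\in I$, we obtain a Bell function
\begin{equation}
F(t)=\frac1{|I|}\sum_{l\in I}f_l(t)\prod_{k\ge1,\,k\notin I}\cos t_k
\label{expose}
\end{equation}
with $|F|\le1$ and $F(a)=1$.

Suppose that $F(t)=1$. Then $t_k\equiv0$ modulo $\pi$ for $k\ge1$ outside $I$,
and for each $l$ we have $UV=gUg^{-1}V=\pm1$ at $t$. So $U(t)$ commutes with
$g$, and ${\rm Im}\,U(t)$ is a multiple of ${\rm Im}\,G$. Put $u_k=t_k+a_k$. In
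the basis $q_0,q_l,q_0\times q_l$,
\[
{\rm Im}\,U(t)=(\sin u_0\cos u_l,\ \cos u_0\sin u_l,\ \sin u_0\sin u_l),
\]
and ${\rm Im}\,G$ is the same expression with $u=\vartheta$. If the multiple is
zero, then $\sin u_0=\sin u_l=0$. If not, then $\cot u_0=\cot\vartheta_0$ and
$\cot u_l=\cot\vartheta_l$. In either case $(t_0,t_l)\equiv\pm(a_0,a_l)$ modulo
$\pi$. The sign does not depend on $l$, since $0<2a_0<\pi$. Hence
$t\equiv\pm a$ modulo $\pi$, so $E_t=\pm E_a$, and $F(t)=1$ selects the plus
sign. Therefore $F$ exposes $E_a$. $\square$

For the states (\ref{family}) and the observables of Ref.~\cite{bovino} one has
$a=(\theta-2\xi,-\theta,\theta)$, and $D\ge\pi$ reduces to the two-party
condition $\cos(2\theta-4\xi)\ge\cos4\theta$. In the analogous experiment with
$N\ge3$ parties, each with the same angle $0<\vartheta\le\pi/2$ between its
observables, Theorem 1 gives an extreme point exactly when
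\begin{equation}
\vartheta_0\le N\vartheta .
\end{equation}
Once $N\vartheta\ge\pi$, every phase of the GHZ state lies on the quantum
boundary. More generally, the region $D<\pi$ of the cube $[0,\pi]^{N+1}$
consists of $2^N$ disjoint corner simplices, each of relative volume
$1/(N+1)!$. The extreme points thus fill a fraction $1-2^N/(N+1)!$ of the cube.
This is $1/3$ for two parties, $2/3$ for three and $13/15$ for four.

We now include the marginals, so that partially entangled states come into
play. Alice has two dichotomic observables $A_0,A_1$, and Bob has $m\ge2$
two-outcome measurements. Let $\mathcal Q_m$ be the set of quantum behaviors.
To each event $k=(b,y)$, meaning outcome $b$ of Bob's setting $y$ with effect
$M_k$, we attach the vector
\[
v_k=(p_k,z_k,x_k)=\Big\langle\Big(1,\frac{A_0+A_1}2,\frac{A_0-A_1}2\Big)
\otimes M_k\Big\rangle .
\]
These vectors determine the behavior. The sum $v=(1,z,x)$ over the two outcomes
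does not depend on $y$. The marginal point $r=(z,x)$ and the conditional points
$(z_k,x_k)/p_k$ lie in the square $|z|+|x|\le1$. Its four corners, which we call
east, north, west and south starting from $(1,0)$, are Alice's deterministic
strategies.

For $0\le\omega\le\pi/2$ define the cone
\[
K_\omega=\{(p,Z\cos\omega,X\sin\omega):\ p\ge\sqrt{Z^2+X^2}\,\}.
\]
We call $(p,Z,X)$ Bloch coordinates, taking $X=0$ if $\omega=0$ and $Z=0$ if
$\omega=\pi/2$. Let $\mathcal Q(\omega)$ be the set of behaviors with all
$v_k\in K_\omega$. It is well known that
\begin{equation}
\mathcal Q_m={\rm conv}\bigcup_\omega\mathcal Q(\omega).\label{jordan}
\end{equation}
Indeed, dilation and Jordan's lemma \cite{masanes05} reduce Alice's side to
blocks with $A_{0,1}=\cos\omega\,\sigma_z\pm\sin\omega\,\sigma_x$, and each
block gives a point of $\mathcal Q(\omega)$. Conversely, a point of
$\mathcal Q(\omega)$ defines real subnormalized qubit states $\rho_k$ whose sum
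$\rho$ is the same for each $y$. Bob prepares them from a purification of
$\rho$ with $M_k=\rho^{-1/2}\rho_k\rho^{-1/2}$, the inverse being taken on the
support. The set (\ref{jordan}) is compact, so infinite dimensions add nothing.

For $0<\omega<\pi/2$ the pure states form the ellipse
$(\cos\omega\cos\varphi,\sin\omega\sin\varphi)$. It touches the square at the
four \emph{contact points} $\varphi=\pm\omega,\pi\pm\omega$. These divide it
into four arcs, named after the corners they face. The function
\begin{equation}
\kappa(\varphi)=\cos^2\varphi-\cos^2\omega
\end{equation}
is positive on the open east and west arcs, negative on the open north and
south arcs, and zero at the contact points.

We call $P$ a \emph{qubit behavior} if, for some $0<\omega<\pi/2$, the point $r$
is strictly inside the ellipse, and each setting of Bob either has a certain
outcome or has both conditional points on the ellipse. In the second case the
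two points are the ends of a \emph{chord} through $r$. Such behaviors come from
real projective measurements on an entangled pure state of two qubits. Several
settings may give the same chord. Distinct chords cross at $r$ and have no
common end.

\medskip\noindent
{\bf Theorem 2.} {\it A nondeterministic behavior is extreme in $\mathcal Q_m$
if and only if it is a qubit behavior with two distinct chords such that
$\kappa\ge0$ at both ends of the first, $\kappa\le0$ at both ends of the second,
and $\kappa\ne0$ at one or more of the four ends. It is exposed if and only if
the two chords can be chosen with $\kappa\neq0$ at all four ends.}
\medskip

For $m=2$ the first statement is the alternation condition of Ref.~\cite{bb}.
The description by conditional points and the tangent functionals
\[
\ell_\varphi(p,z,x)=p-\frac{\cos\varphi}{\cos\omega}\,z
-\frac{\sin\varphi}{\sin\omega}\,x
\]
has also been used for $m=2$, see Ref.~\cite{wu} and the work cited there. We
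write $\varphi_k,\kappa_k,\ell_k$ for the quantities at the end $k$ of a chord.

\emph{Proof.} Let $P$ be extreme and nondeterministic. Then it is nonlocal, and
it belongs to some $\mathcal Q(\omega)$. Nonlocality requires $0<\omega<\pi/2$
and $\rho$ of full rank. Each $M_k$ must be extreme among real $2\times2$
effects, hence a projector. So $P$ is a qubit behavior.

\emph{Two decompositions.} We show first that a qubit behavior is not extreme
in either of the following cases.

(A) Some open arc contains an end of every chord.

(B) Some closed arc contains no end of any chord.

\noindent Relabelling Alice's settings and outcomes permutes the arcs, so we may
take the east arc in (A) and the west arc in (B). Let $e=(1,1,0)$ represent the
east corner.

In case (A), let $L$ be the deterministic behavior in which Alice uses the east
corner, and Bob outputs an end on the east arc, or his certain outcome. At such
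an end $\ell_k(e)<0$, so $v_k-\epsilon e\in K_\omega$ for small $\epsilon>0$.
The same holds for a certain outcome, since $v$ is interior to $K_\omega$. Hence
$(P-\epsilon L)/(1-\epsilon)$ is quantum, and $P$ is not extreme.

In case (B), take any $\omega'\in(0,\pi/2)$ and put $c=\cos\omega$,
$c'=\cos\omega'$. For a vector $w$ with Bloch coordinates $(p,Z,X)$ at angle
$\omega$, define the linear functional
\begin{equation}
\eta(w)=\frac{(c-c')(Z+c'p)}{1-c'^2}.
\end{equation}
The Bloch coordinates of $w-\eta(w)e$ at angle $\omega'$ are
\begin{align*}
p'&=[(1-cc')p-(c-c')Z]/(1-c'^2),\\
Z'&=[(1-cc')Z-(c-c')p]/(1-c'^2),\\
X'&=X\sin\omega/\sin\omega' .
\end{align*}
Since $(1-cc')^2-(c-c')^2=(1-c^2)(1-c'^2)$, they satisfy
\[
p'^2-Z'^2-X'^2=\frac{\sin^2\omega}{\sin^2\omega'}\,(p^2-Z^2-X^2),
\]
and $p'\ge0$ when $w\in K_\omega$. So $w\mapsto w-\eta(w)e$ maps $K_\omega$ into
$K_{\omega'}$. By linearity
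\begin{equation}
P=P'+L',\qquad L'_k=\eta(v_k)\,e,\label{boost}
\end{equation}
where $P'$ is a positive multiple of a point of $\mathcal Q(\omega')$. We may
assume there is a chord, for otherwise (A) applies. All ends have
$\cos\varphi_k>-c$. For $c'$ slightly below $c$ we therefore have $\eta(v_k)>0$
whenever $v_k\neq0$. Then $L'$ is a positive multiple of a local behavior in
which Alice is deterministic, and $P$ is not extreme.

Next, $P$ is not exposed in either of the limiting cases:

(A$'$) Some closed arc contains an end of every chord.

(B$'$) Some open arc contains no end of any chord.

\noindent Let $F$ be linear in the vectors $v_k$, with $F\ge0$ on $\mathcal Q_m$
and $F(P)=0$. In case (A$'$), define $L$ as before. Now $\ell_k(e)\le0$, so
$P-\epsilon L+C\epsilon^2P_0$ is a positive multiple of a point of
$\mathcal Q(\omega)$ for a large constant $C$ and small $\epsilon>0$. Here $P_0$
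is the uniformly random behavior. Letting $\epsilon\to0$ gives $F(L)=0$.

In case (B$'$), Eq.~(\ref{boost}) gives $F(L')\le0$ for $c'$ on both sides of
$c$. Divide by $c-c'$ and let $c'\to c$. Then $F$ vanishes on the vectors
$(Z_k+cp_k)e$, whose coefficients are nonnegative. They are not all zero if
there are two distinct chords, and otherwise (A$'$) applies. So in both cases
$F$ vanishes at a local behavior different from $P$.

\emph{Necessity.} Suppose that neither (A) nor (B) holds, and that no chord has
$\kappa\ge0$ at both ends. Then every chord has an end on the open north or
south arc. Since (B) fails, one chord has its other end on the closed east arc,
and another has it on the closed west arc. A north-east chord cannot meet a
south-west chord, because their ends lie in disjoint intervals of the ellipse.
Likewise, a north-west chord cannot meet a south-east chord. The two chords
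therefore both end on the north arc, say. A chord with no end on the open north
arc would be south-east, south-west or south-south, and would miss one of them.
Thus (A) holds, a contradiction.

So some chord has $\kappa\ge0$ at both ends, and by symmetry some chord has
$\kappa\le0$ at both ends. Now exchange the words ``open'' and ``closed'' in
this argument. It shows that, if neither (A$'$) nor (B$'$) holds, some chord has
$\kappa>0$ at both ends and some chord has $\kappa<0$ at both ends. This proves
necessity for exposed points.

For extreme points, the required pair of chords can fail to exist in only two
ways. In the first, there are two distinct chords whose ends are the four
contact points. They are the diagonals of the contact rectangle, and $r=0$. Any
further chord would have the same nonzero $\kappa$ at both ends, and would form
the required pair with a diagonal. So there is none, and $P$ is local: take
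$A_0,A_1$ to be unbiased signs with correlation $\cos2\omega$, and let Bob output
$\pm A_0$, $\pm A_1$ or a constant.

In the second, a single chord joins two contact points, and every other chord
has $\kappa>0$ at one end and $\kappa<0$ at the other. If that chord cuts off
one arc, say the east arc, all other chords have an end on the east arc. The
closed west arc is then empty and (B) holds. Otherwise the chord is a diagonal,
say from $\omega$ to $\pi+\omega$. The other chords cross it, so they are
north-east or south-west. These two types cannot meet, and we may assume that
all are north-east. Let $L_E$ and $L_N$ be deterministic behaviors for the east
and north corners, defined on these chords as in (A), with Bob giving the end
$\varphi=\omega$ on the diagonal. Subtract
$\epsilon(\cos^2\omega\,L_E+\sin^2\omega\,L_N)$ from $P$. The vector at
$\varphi=\omega$ is merely rescaled, and the others stay in $K_\omega$ as in
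(A). In neither situation is $P$ extreme.

\emph{Sufficiency for extreme points.} For $\omega'\in[0,\pi/2]$ put
$\alpha=\cos\omega'/\cos\omega$ and $\beta=\sin\omega'/\sin\omega$. There is a
real number $\delta$, zero only if $\omega'=\omega$, such that
\[
\alpha^2=1+\delta\sin^2\omega,\qquad\beta^2=1-\delta\cos^2\omega .
\]
Let $w\in K_{\omega'}$ have Bloch coordinates $(p,Z,X)$. Since
$\alpha^2\cos^2\varphi+\beta^2\sin^2\varphi=1+\delta\kappa$, the Cauchy-Schwarz
inequality gives
\begin{align}
\ell_\varphi(w)&=p-\alpha Z\cos\varphi-\beta X\sin\varphi\nonumber\\
&\ge p\big(1-\sqrt{1+\delta\kappa}\big)\nonumber\\
&\ge p\big(-\tfrac12\delta\kappa+\gamma\,\delta^2\kappa^2\big).\label{key}
\end{align}
The last step uses $1-\sqrt{1+u}=-u/2+u^2/[2(1+\sqrt{1+u})^2]$. As $\delta$ is
bounded, $\gamma>0$ depends only on $\omega$.

Let $P$ have two chords as in the theorem. Write $P=\sum_jR^j$, where each
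branch $R^j$ is a positive multiple of a point of $\mathcal Q(\omega_j)$. Denote
its parameter by $\delta_j$ and its weight on the event $k$ by $p_k^j$. Call the
branch \emph{foreign} if $\delta_j\neq0$, and set $\mu_k=\sum_j\delta_jp_k^j$.

Consider an end with $\kappa_k\neq0$. Summing (\ref{key}) over the branches and
using $\ell_k(v_k)=0$ gives $\kappa_k\mu_k\ge0$, with equality only if no
foreign branch contributes to $k$. Now consider an end with $\kappa_k=0$. It
lies on a side of the square, so the conditional point of each contributing
branch lies on that side too. There it has
$|z|=\cos^2\omega_j=\cos^2\omega\,(1+\delta_j\sin^2\omega)$, and averaging gives
$\mu_k=0$.

The sum of $\mu_k$ over the two outcomes does not depend on Bob's setting. The
first chord makes it nonnegative and the second makes it nonpositive. So
$\mu_k=0$ at all four ends, and among these ends foreign branches contribute
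only to contact points.

One of the two chords has an end that is not a contact point. If foreign
branches exist, they put all their weight on the other end of this chord, which
lies on a side $\Sigma$ of the square. Their marginal points lie on $\Sigma$,
and therefore so do all their conditional points. Let $k$ be an end of the other
chord to which some foreign branch contributes. It is a contact point on a
different side $\Sigma'$. Every foreign branch contributing to $k$ has its
conditional point at the corner $\Sigma\cap\Sigma'$. This corner fixes
$\omega_j$, to either $0$ or $\pi/2$. These branches thus share one nonzero
value of $\delta_j$, contradicting $\mu_k=0$.

Hence $\omega_j=\omega$ for all $j$. At every end of every chord, $v_k$ spans an
extreme ray of $K_\omega$, so $R^j_k$ is proportional to $v_k$. Events that are
impossible for $P$ are impossible for $R^j$. The marginal point of $R^j$ lies on
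two distinct chords, so it equals $r$. This fixes the weights on every chord,
and $R^j$ is proportional to $P$. Thus $P$ is extreme.

\emph{Sufficiency for exposed points.} Suppose that $\kappa_k\neq0$ at all four
ends. Pick one setting for each of the two chords, and define
\[
F_0(R)=\sum_{\rm four\ ends}\frac{\ell_k(R_k)}{|\kappa_k|}.
\]
For $R\in\mathcal Q(\omega')$, the linear terms in (\ref{key}) contribute
$-\delta/2$ from the first chord and $+\delta/2$ from the second. So
$F_0(R)\ge\gamma_0\delta^2$ with $\gamma_0>0$.

Since $\kappa_k$ takes both signs, there are weights $\lambda_k>0$, one for each
outcome of each setting that gives a chord, with
$\sum_k\lambda_kp_k\kappa_k=0$. Let $F_1(R)$ be $\sum_k\lambda_k\ell_k(R_k)$
plus the probabilities, under $R$, of the events that are impossible for $P$.
Let $\hat R\in\mathcal Q(\omega)$ have the same Bloch coordinates as $R$, and
put $d=\|\hat R-P\|$.

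On $K_\omega$ with $p\le1$, the functional $\ell_k$ is at least one third of the
squared distance, in Bloch coordinates, from the line through $v_k$. Likewise
$p$ is at least half the squared distance from zero. The only normalized
no-signalling solution of the corresponding linear conditions is $P$, because
two chords fix $r$. Hence $F_1(\hat R)\ge\gamma_1d^2$ with $\gamma_1>0$.

Furthermore, in the Bloch coordinates of $R$,
\begin{multline*}
F_1(\hat R)-F_1(R)\\
=\sum_k\lambda_k[(\alpha-1)Z_k\cos\varphi_k+(\beta-1)X_k\sin\varphi_k].
\end{multline*}
Here $\alpha-1=\frac12\delta\sin^2\omega+O(\delta^2)$ and
$\beta-1=-\frac12\delta\cos^2\omega+O(\delta^2)$. At $\hat R=P$ the term of
first order in $\delta$ is $\frac12\delta\sum_k\lambda_kp_k\kappa_k=0$. The
difference is therefore at most $C(|\delta|d+\delta^2)$, uniformly in $R$ and
$\omega'$. For a large constant $\Lambda$,
\begin{equation}
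F_1(R)+\Lambda F_0(R)\ge\tfrac12\gamma_1d^2+\delta^2 .
\end{equation}
The left side vanishes at $P$, so by (\ref{jordan}) it exposes $P$. $\square$

Theorem 2 shows that a qubit behavior with any number of settings for Bob is
extreme, or exposed, exactly when its restriction to some two of them is. It
also identifies the experiments that can never reach an extreme point. Fix an
entangled pure state of two qubits, and two noncommuting observables for Alice
at Bloch angle $\vartheta=2\omega$, all of them real. Then Bob can complete them
to an extreme point with real projective measurements if and only if
\begin{equation}
|\langle A_0\rangle\pm\langle A_1\rangle|\le1\pm\cos\vartheta
\label{rect}
\end{equation}
for both signs, whatever the value of $m\ge2$. Indeed, (\ref{rect}) says that
$r$ lies in the contact rectangle. Outside this rectangle (A) always holds.
In it, the horizontal and vertical chords through $r$ satisfy the condition of
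Theorem 2.

In conclusion, we have extended the bounds explored in
Refs.~\cite{cabello,bovino}, and their completion for two parties and two
settings \cite{bb}, to full lists of extreme and exposed points in two infinite
families of experiments. For every nondeterministic exposed point, the proofs
construct a Bell expression that attains its quantum bound there and nowhere
else.

These results describe the quantum sets through their extreme points, and do not
give a closed membership test for arbitrary data. They also leave open the case
of three or more parties with marginals, and that of measurements with more than
two outcomes.

Both criteria depend only on a few angles and conditional averages. They can
therefore be used to choose the states and analyser settings for tests of the
quantum boundary with GHZ sources or with tunable partially entangled pairs.

\begin{thebibliography}{99}
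\bibitem{epr} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. {\bf 47}, 777
(1935).
\bibitem{bell} J. S. Bell, Physics {\bf 1}, 195 (1964).
\bibitem{chsh} J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys.
Rev. Lett. {\bf 23}, 880 (1969).
\bibitem{cirel} B. S. Cirel'son, Lett. Math. Phys. {\bf 4}, 93 (1980).
\bibitem{filipp} S. Filipp and K. Svozil, Phys. Rev. A {\bf 69}, 032101 (2004).
\bibitem{cabello} A. Cabello, Phys. Rev. Lett. {\bf 92}, 060403 (2004).
\bibitem{bovino} F. A. Bovino, G. Castagnoli, I. P. Degiovanni, and
S. Castelletto, Phys. Rev. Lett. {\bf 92}, 060404 (2004).
\bibitem{tlm} B. S. Tsirel'son, J. Sov. Math. {\bf 36}, 557 (1987);
L. J. Landau, Found. Phys. {\bf 18}, 449 (1988); Ll. Masanes,
arXiv:quant-ph/0309137.
\bibitem{wang} Y. Wang, X. Wu, and V. Scarani, New J. Phys. {\bf 18}, 025021
(2016).
\bibitem{goh} K. T. Goh {\it et al.}, Phys. Rev. A {\bf 97}, 022104 (2018).
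\bibitem{le} T. P. Le, C. Meroni, B. Sturmfels, R. F. Werner, and T. Ziegler,
Quantum {\bf 7}, 947 (2023).
\bibitem{bb} V. Barizien and J.-D. Bancal, arXiv:2406.09350.
\bibitem{sun} L.-L. Sun, J. Wang, and S. Yu, arXiv:2610.34364.
\bibitem{liu} M.-E. Liu, A. Zingarofalo, V. Barizien, and J.-D. Bancal,
arXiv:2611.06997.
\bibitem{wu} Y. Wu, S. Xie, and R. Ramanathan, arXiv:2611.27413.
\bibitem{thinh} L. P. Thinh, A. Varvitsiotis, and Y. Cai, arXiv:1809.10886.
\bibitem{ww} R. F. Werner and M. M. Wolf, Phys. Rev. A {\bf 64}, 032112 (2001).
\bibitem{ms} C. A. Miller and Y. Shi, arXiv:1207.1819.
\bibitem{nance} D. Nance, Math. Ann. {\bf 279}, 161 (1987).
\bibitem{lawlor} G. Lawlor, Invent. Math. {\bf 95}, 437 (1989).
\bibitem{masanes05} Ll. Masanes, arXiv:quant-ph/0512100.
\end{thebibliography}

\end{document}
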